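\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hbeta}{\hat\beta}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\title{A level-set inequality for convex regularized least-squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prediction error of a convex regularized least-squares estimator maximizes a random function $F$ of one variable. Under Gaussian noise of level $\sigma$, a theorem of Bellec (2017) compares the median and the mean of this error with the maximizer $t_f$ of $\E F$: their square roots differ from $\sqrt{t_f}$ by $O(\sqrt\sigma)$.

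We give a short proof, made of one elementary deterministic inequality and one application of Gaussian concentration. The proof yields a stronger statement. The prediction error is within $\sigma$ of $t_f$ in $L^2$, for every design, target vector and convex penalty, and this constant cannot be improved.
\end{abstract}

\section{Introduction}

Consider observations
\[
    y=\X\beta^*+\eps
\]
with a fixed design $\X\in\R^{n\times p}$, a target vector $\beta^*\in\R^p$ and a random noise $\eps\in\R^n$. We are interested in the prediction error $\hat r=\|\X(\hbeta-\beta^*)\|$ of the estimator
\begin{equation}\label{hbeta}
    \hbeta\in\argmin_{\beta\in\R^p}\ \|\X\beta-y\|^2+2h(\beta),
\end{equation}
where $\|\cdot\|$ denotes the Euclidean norm. The only requirement on the penalty is the following.

\begin{assumption}\label{assum}
The function $h:\R^p\to[0,+\infty]$ is convex and not identically $+\infty$, and the minimum in \eqref{hbeta} is attained for every $y\in\R^n$.
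\end{assumption}

The Lasso and Ridge regression are two examples. Following Chatterjee \cite{chatterjee}, Bellec \cite{bellec} describes $\hat r$ as the maximizer of a random function $F$, defined in \eqref{def-F} below, and compares it with the maximizer $t_f$ of $f=\E F$. If $\eps\sim N(0,\sigma^2I_{n\times n})$ and $m$ is the median of $\hat r$, Theorem~5.3 in \cite{bellec} states that
\begin{equation}\label{bellec}
    \big|\sqrt{t_f}-\sqrt m\big|\le\sqrt{21\sigma/2},
    \qquad
    \big|\sqrt{t_f}-\sqrt{\E\hat r}\big|
    \le\big(\sqrt{21/2}+(\pi/2)^{1/4}\big)\sqrt\sigma .
\end{equation}

The purpose of this note is to give a simpler proof of \eqref{bellec}. The idea is to study the gap $\max F-F(t)$ instead of the individual values of $F$. Twice this gap is at least $(\hat r-t)^2$. It is also at most the squared distance from $\eps$ to the set of noise vectors that produce a prediction error equal to $t$. For $t=m$, the mean of this squared distance is at most $\sigma^2$ by Gaussian concentration. Since $t_f$ minimizes the expected gap, we obtain
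\[
    \E(\hat r-t_f)^2\le\sigma^2,
\]
which implies \eqref{bellec} with smaller constants.

Section~\ref{s:variational} proves the two bounds on the gap, and Section~\ref{s:gaussian} integrates them to complete the proof. No result of \cite{bellec} is used. Section~\ref{s:further} collects by-products that are not needed for the proof.

\section{A two-sided variational characterization of the prediction error}
\label{s:variational}

This section is deterministic. For a value $e\in\R^n$ of the noise, let $\hbeta(e)$ be a solution of \eqref{hbeta} with $y=\X\beta^*+e$, and let $r(e)=\|\X(\hbeta(e)-\beta^*)\|$, so that $\hat r=r(\eps)$. For $t\ge0$, define
\begin{equation}\label{def-F}
    F_e(t)=\sup_{\beta\in\R^p:\ \|\X(\beta-\beta^*)\|\le t}
    \Big(e^T\X(\beta-\beta^*)-h(\beta)\Big)-\frac{t^2}{2},
\end{equation}
with $\sup\emptyset=-\infty$. The random function of the introduction is $F=F_\eps$. Define also
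\[
    Q_e(\beta)=e^T\X(\beta-\beta^*)-h(\beta)-\tfrac12\|\X(\beta-\beta^*)\|^2,
    \qquad
    V(e)=\sup_{\beta\in\R^p}Q_e(\beta).
\]
The objective function in \eqref{hbeta} equals $\|e\|^2-2Q_e(\beta)$. Hence $V(e)=Q_e(\hbeta(e))$, and $-\infty<V(e)\le\|e\|^2/2$. Finally, let
\[
    L_t=\{e\in\R^n: r(e)=t\},
\]
and let $\dist$ denote the Euclidean distance to a set, with $\dist(e,\emptyset)=+\infty$.

\begin{proposition}\label{prop}
Under Assumption~\ref{assum}, for all $e\in\R^n$ and all $t\ge0$,
\begin{equation}\label{sandwich}
    (r(e)-t)^2\ \le\ 2\big(V(e)-F_e(t)\big)\ \le\ \dist(e,L_t)^2 .
\end{equation}
\end{proposition}

Two known facts can be read off \eqref{sandwich}. First, $r(e)$ is the unique maximizer of $F_e$, and the maximum is $V(e)$. This characterization is due to \cite{chatterjee} for convex constraints, and was extended to penalties in \cite{bellec,cgz}. In particular the left inequality is not new; it is obtained in \cite[Section 2]{bellec} from the strong concavity of $F_e$. Second, the choice $t=r(e')$ gives
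\begin{equation}\label{lipschitz}
    |r(e)-r(e')|\le\|e-e'\|,
\end{equation}
which is the Lipschitz property used in \cite{bt,vdgw}. The right inequality of \eqref{sandwich} is the ingredient that shortens the proof of \eqref{bellec}. It rests on the classical computation showing that a Moreau envelope has a $1$-Lipschitz gradient \cite{moreau}.

\begin{proof}[Proof of Proposition~\ref{prop}]
Write $\hbeta=\hbeta(e)$, $u=\X(\hbeta-\beta^*)$ and $r=\|u\|$. Both inequalities follow from the usual quadratic growth around a maximizer: for all $\beta\in\R^p$, with $v=\X(\beta-\beta^*)$,
\begin{equation}\label{growth}
    Q_e(\beta)\le V(e)-\tfrac12\|v-u\|^2 .
\end{equation}
To check it, assume that $h(\beta)<+\infty$ and let $a\in(0,1)$. Convexity of $h$ and an expansion of the square give
\[
    V(e)\ge Q_e\big((1-a)\hbeta+a\beta\big)
    \ge(1-a)V(e)+aQ_e(\beta)+\tfrac12a(1-a)\|v-u\|^2 .
\]
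Subtract $(1-a)V(e)$, divide by $a$ and let $a\to0$.

\emph{Left inequality.} If $\|v\|\le t$, then by \eqref{growth} and the Cauchy--Schwarz inequality,
\[
    e^Tv-h(\beta)=Q_e(\beta)+\tfrac12\|v\|^2
    \le V(e)+u^Tv-\tfrac12r^2
    \le V(e)+rt-\tfrac12r^2 .
\]
Taking the supremum and subtracting $t^2/2$ gives $F_e(t)\le V(e)-(r-t)^2/2$.

\emph{Right inequality.} Let $e'\in L_t$, $\beta'=\hbeta(e')$ and $u'=\X(\beta'-\beta^*)$. Since $\|u'\|=t$, we have $F_e(t)\ge Q_e(\beta')$. Applying \eqref{growth} at $e'$,
\begin{align*}
    V(e)-F_e(t)
    &\le Q_e(\hbeta)-Q_e(\beta')
    =Q_{e'}(\hbeta)-V(e')+(e-e')^T(u-u')\\
    &\le-\tfrac12\|u-u'\|^2+(e-e')^T(u-u')
    \le\tfrac12\|e-e'\|^2 .
\end{align*}
It remains to take the infimum over $e'\in L_t$.
\end{proof}

\section{Gaussian noise and the maximizer of $f$}
\label{s:gaussian}

Let now $\eps\sim N(0,\sigma^2I_{n\times n})$ with $\sigma>0$, and set
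\[
    f(t)=\E[F_\eps(t)],\qquad t\ge0 .
\]
The maps $e\mapsto F_e(t)$ and $e\mapsto V(e)$ are suprema of affine functions, hence measurable. The variable $V(\eps)$ is integrable, because $Q_\eps(\beta_0)\le V(\eps)\le\|\eps\|^2/2$ for any $\beta_0$ with $h(\beta_0)<+\infty$. As $F_\eps(t)\le V(\eps)$, the number $f(t)$ is well defined in $[-\infty,+\infty)$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{assum} hold and let $\beta^*\in\R^p$. If $t_f$ is a maximizer of $f$ and $m$ is a median of $\hat r=\|\X(\hbeta-\beta^*)\|$, then
\begin{equation}\label{main}
    \E(\hat r-t_f)^2\le\sigma^2 .
\end{equation}
Consequently $|t_f-m|\le\sqrt2\,\sigma$ and $|t_f-\E\hat r|\le\sigma$, and
\begin{equation}\label{main-sqrt}
    \big|\sqrt{t_f}-\sqrt m\big|\le2^{1/4}\sqrt\sigma,
    \qquad
    \big|\sqrt{t_f}-\sqrt{\E\hat r}\big|\le\sqrt\sigma .
\end{equation}
\end{theorem}

The proof closes this section. Inequalities \eqref{main-sqrt} contain \eqref{bellec}. In \cite[Theorem 5.3]{bellec}, $t_f$ is taken to be the unique maximizer of $f$, and the infimum of $\|\X(\beta-\beta^*)\|$ over the domain of $h$ is assumed to be attained. We need neither uniqueness nor attainment: the only property of $t_f$ that we use is $f(t_f)\ge f(m)$.

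The argument in \cite{bellec} combines the strong concavity of $f$, the Lipschitz property \eqref{lipschitz} quoted from \cite{bt}, and a second Lipschitz estimate for $e\mapsto F_e(t)$. It applies concentration separately to $\hat r$, $F(m)$ and $F(t_f)$, tunes a threshold so that four events intersect, and then passes from the median to the mean. The proof below needs no concavity of $f$ and no concentration of $F(t)$. The fluctuations of $F(t)$ are bounded in \cite{bellec} by a multiple of $\sigma t$, which is why \eqref{bellec} only locates $m$ within $O(\sqrt{\sigma t_f}+\sigma)$ of $t_f$.

The same scale $\sqrt{\sigma t_f}$ appears in the deviation bounds of \cite[Theorem 1.1]{chatterjee} and \cite[Theorem 2.1]{cgz}.\footnote{The latter theorem also contains a one-sided bound on $\E\hat r^2$. For $\sigma=1$ and large $t_f$, its excess over $t_f^2$ is of order $t_f$ as printed in the arXiv version, and of order $t_f^{3/2}$ in the form in which it is applied there.}
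Concentration at scale $\sigma$ around the mean or the median is proved in \cite{vdgw,bt}, and the authors of \cite{cgz} point out that the link between that mean and $t_f$ was not fully understood. For projections onto a convex set that contains the target, Pathak \cite{pathak} proves $\E|\hat r-t_f|\lesssim\min\{t_f,\sqrt{\sigma t_f}\}$. His bound is better than \eqref{main} when $t_f\ll\sigma$, and it only requires a variance bound for convex Lipschitz functions of the noise. Shang \cite{shang} also minimizes the expectation of an optimality gap that dominates a squared distance. His gap is indexed by a Lagrange multiplier instead of a radius, and serves to compare a constrained estimator with a penalized one. We are not aware of an earlier statement of \eqref{main}.

Our only external tool is Gaussian concentration \cite{borell,st}, in the following form (see \cite[Theorem 10.17]{blm}). If $A\subset\R^n$ is closed, $\P(\eps\in A)\ge1/2$ and $Z\sim N(0,1)$, then
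\begin{equation}\label{iso}
    \P\big(\dist(\eps,A)>\sigma x\big)\le\P(Z>x),\qquad x\ge0 .
\end{equation}
Applying it on both sides of a median level set is the classical argument behind L\'evy's lemma, cf.\ \cite[Chapter 2]{ms}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{lipschitz}, $r$ is continuous. The sets $\{r\le m\}$ and $\{r\ge m\}$ are thus closed, and each has probability at least $1/2$. A ball that meets both of them meets $L_m$, by the intermediate value theorem. Hence \eqref{iso} gives
\begin{equation}\label{levy}
    \P\big(\dist(\eps,L_m)>\sigma x\big)\le\P(|Z|>x),\qquad x\ge0,
\end{equation}
so that $\E\dist(\eps,L_m)^2\le\sigma^2$. We now use the left inequality of \eqref{sandwich} at $t_f$, the inequality $f(t_f)\ge f(m)$, and the right inequality of \eqref{sandwich} at $m$:
\begin{equation}\label{chain}
    \E(\hat r-t_f)^2
    \le2\big(\E V(\eps)-f(t_f)\big)
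    \le2\big(\E V(\eps)-f(m)\big)
    \le\E\dist(\eps,L_m)^2
    \le\sigma^2 .
\end{equation}
This is \eqref{main}. Jensen's inequality gives $|t_f-\E\hat r|\le\sigma$. Since $m$ is a median, $|\hat r-t_f|\ge|m-t_f|$ with probability at least $1/2$, so $(m-t_f)^2/2\le\sigma^2$. Finally, \eqref{main-sqrt} follows from $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$.
\end{proof}

\section{Further consequences}
\label{s:further}

\subsection{On the risk and the deviations}

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, for all $x\ge0$,
\[
    \big|(\E\hat r^2)^{1/2}-t_f\big|\le\sigma,
    \qquad
    \P\big(|\hat r-t_f|>(\sqrt2+x)\sigma\big)\le\P(|Z|>x).
\]
\end{corollary}

\begin{proof}
The first bound is \eqref{main} with the triangle inequality in $L^2$. For the second, \eqref{sandwich} gives $|\hat r-m|\le\dist(\eps,L_m)$. Combine this with \eqref{levy} and $|t_f-m|\le\sqrt2\,\sigma$.
\end{proof}

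\subsection{On the constant}

The right hand side of \eqref{main} cannot be replaced by $c\sigma^2$ with $c<1$, even for the Lasso in dimension one. Take $n=p=1$, $\X=1$, $h=\lambda|\cdot|$ and $\beta^*=2\lambda$. Then $r(e)=\lambda-e$ for $|e|\le\lambda$. If $\eps'$ is an independent copy of $\eps$, then for every $t$,
\[
    \E(\hat r-t)^2\ge\Var(\hat r)
    =\tfrac12\E\big(r(\eps)-r(\eps')\big)^2
    \ge\tfrac12\E\big[(\eps-\eps')^2\,\mathbf 1_{\{|\eps|\le\lambda,\ |\eps'|\le\lambda\}}\big].
\]
The last expression tends to $\sigma^2$ as $\lambda\to+\infty$.

\subsection{Beyond Gaussian noise}

Assume only that $\E\|\eps\|^2<+\infty$ and that $\Var(g(\eps))\le\sigma^2$ for every $1$-Lipschitz function $g$. Then Theorem~\ref{thm:main} holds with $\sqrt2\,\sigma$ in place of $\sigma$.

Indeed, $L_m$ is nonempty by the intermediate value theorem. The function
\[
    g(e)=\sign(r(e)-m)\dist(e,L_m)
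\]
is $1$-Lipschitz, because a segment along which $r-m$ changes sign meets $L_m$. Zero is a median of $g(\eps)$, and a median is always within one standard deviation of the mean. Therefore
\[
    \E\dist(\eps,L_m)^2=\Var(g(\eps))+(\E g(\eps))^2\le2\sigma^2,
\]
and \eqref{chain} applies with this bound. The resulting constants are still smaller than those of \eqref{bellec}. In particular, the Gaussian Poincar\'e inequality \cite[Theorem 3.20]{blm} can replace \eqref{iso} in the proof of \eqref{bellec}.

\subsection{Optimistic bounds}

Several deterministic bounds of \cite{bellec} can also be read off Section~\ref{s:variational}. Fix any realization of $\eps$, assume that $h(\beta^*)<+\infty$, and define for $t>0$
\[
    H(t)=\frac{F_\eps(t)+t^2/2+h(\beta^*)}{t},
    \qquad
    D=\eps^T\X(\hbeta-\beta^*)+h(\beta^*)-h(\hbeta)-\hat r^2 .
\]
Since $D=V(\eps)+h(\beta^*)-\hat r^2/2$, the left inequality of \eqref{sandwich} reads
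\[
    H(t)\le\hat r+D/t .
\]
Thus $\hat r\ge\inf_{t>0}H(t)$, and $\hat r\ge H(t_0)-\gamma$ whenever $D\le t_0\gamma$. These are the lower bounds of Theorems~3.1 and~3.2 in \cite{bellec}.

Next, \eqref{growth} with $\beta=\beta^*$ gives $D\ge0$. If $0<t<\hat r$, the choice $\beta=\beta^*+(t/\hat r)(\hbeta-\beta^*)$ in \eqref{def-F} and the convexity of $h$ give $H(t)\ge\hat r+D/\hat r>t$. Hence $H(t)\le t$ implies $\hat r\le t$, which is the upper bound of Theorem~2.5 in \cite{bellec}. We do not revisit the applications to the Lasso given in that paper.

\end{document}
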